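\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bergman projection with exponential weights]
{An elementary proof of the boundedness of the Bergman projection on $L^p$ spaces with exponential weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v(r)=\exp\left(-\frac{\alpha}{1-r}\right)$, $\alpha>0$, and let $P_v$ be the Bergman projection induced by $v$ on the unit disc $\D$. Constantin and Pel\'aez proved that $P_v$ is bounded on $L^p(\D,v^{p/2})$ for $1\le p<\infty$, and on the corresponding growth space. We give a short and self-contained proof of their theorem. It rests on a summation by parts and on the logarithmic concavity of $r^nv(r)^{1/2}$, and it uses neither asymptotic formulas for the moments of $v$ nor estimates for the $\bar\partial$-equation.
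\end{abstract}

\maketitle

\section{Introduction}

Let $dm$ be area measure on the unit disc $\D$, normalized to have total mass one. In this note a \emph{weight} is a bounded continuous function $w:\D\to(0,\infty)$ which is radial, that is, $w(z)=w(|z|)$. For $1\le p<\infty$ we write $L^p(\D,w)$ for the Lebesgue space of the measure $w\,dm$, and we write $L^\infty_w$ for the space of measurable $f$ with $\|f\|_{L^\infty_w}=\operatorname{ess\,sup}|f|w<\infty$. The analytic functions in these spaces form the Bergman space $A^p_w$ and the growth space $A^\infty_w$.

The monomials are an orthogonal basis of $A^2_w$. Hence, if we put
\[
\mu_n=\int_\D|z|^{2n}w(z)\,dm(z),\qquad K(z)=\sum_{n=0}^\infty\frac{z^n}{\mu_n},
\]
then $K$ is analytic in $\D$, the reproducing kernel of $A^2_w$ is $K(z\bar\zeta)$, and the \emph{Bergman projection} of $L^2(\D,w)$ onto $A^2_w$ is
\begin{equation}\label{eq:P}
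P_wf(z)=\int_\D f(\zeta)\,K(z\bar\zeta)\,w(\zeta)\,dm(\zeta).
\end{equation}

For the standard weights, $P_w$ is bounded on $L^p(\D,w)$ whenever $1<p<\infty$ \cite{Zhu}. Dostani\'c \cite{D} found that for weights of exponential type this holds only when $p=2$; see \cite{Zey} for more examples and \cite{LW} for a description of all radial weights which behave in this way. Constantin and Pel\'aez \cite[Theorem 1]{CP} showed that boundedness is restored if the weight of the space varies with $p$, as it does for Fock spaces. Our purpose is to give a simple proof of their result.

\begin{theorem}\label{th:main}
Let $\alpha>0$ and $v(r)=\exp\left(-\frac{\alpha}{1-r}\right)$. Then the operators
\[
P_v:L^p(\D,v^{p/2})\to A^p_{v^{p/2}},\quad 1\le p<\infty,
\qquad\text{and}\qquad
P_v:L^\infty_{v^{1/2}}\to A^\infty_{v^{1/2}}
\]
are bounded.
\end{theorem}

The proof in \cite{CP} determines the growth of the integral means
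\[
M_1(\rho,K)=\frac1{2\pi}\int_0^{2\pi}|K(\rho e^{it})|\,dt
\]
from Kriete's asymptotic theorems \cite{Kr} and a decomposition of $K$ into smooth blocks. It then estimates a radial integral by splitting it into several ranges. A second proof, due to Arroussi and Pau \cite{AP}, obtains pointwise decay of the kernel from the $\bar\partial$-estimates of H\"ormander and Berndtsson. That method also applies to nonradial weights, and it has been developed further in \cite{AH,HLS,HWZ}.

We keep from \cite{CP} the reduction to Schur's test and the use of integral means, but we never determine the size of the moments or of the kernel. For an arbitrary weight, we bound $M_1(\rho,K)$ by a power series in $\rho$ with positive coefficients (Proposition~\ref{pr:means}). The point is that the second differences of the Taylor coefficients add up to zero, so that a one-sided bound for them suffices, and the inequality between the arithmetic and geometric means provides one. We then integrate this series term by term. Logarithmic concavity cancels the moments in the result (Proposition~\ref{pr:mon}), and what remains is an elementary sum.

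The individual tools are familiar. Summing by parts twice is the classical treatment of trigonometric series with convex coefficients \cite[Chapter V]{Zyg}, and balancing a bound for the coefficients against a bound for their differences is the idea of the Carlson--Beurling inequality. The maximum points of $r^nv(r)$ are a standard device in the work of Bonet, Lusky and Taskinen; our parametrization of them is essentially that of \cite[Section 4]{BLT}. Proposition~\ref{pr:mon}(ii) is a variant of the well-known inequality $\|h\|_\infty\|h\|_1\le2\|h\|_2^2$ for logarithmically concave functions on the line. No result from these sources is assumed below.

We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ that depends only on $\alpha$, and $a\asymp b$ if also $b\lesssim a$.

\section{Weighted Bergman spaces}

The first step is Schur's test, in the form used in \cite{CP}.

\begin{lemma}\label{le:schur}
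Let $w$ be a weight, put $k(z,\zeta)=|K(z\bar\zeta)|\,w(z)^{1/2}w(\zeta)^{1/2}$, and suppose that
\[
M=\sup_{z\in\D}\int_\D k(z,\zeta)\,dm(\zeta)<\infty.
\]
Then $P_w$ maps $L^p(\D,w^{p/2})$ into $A^p_{w^{p/2}}$ for $1\le p<\infty$, and $L^\infty_{w^{1/2}}$ into $A^\infty_{w^{1/2}}$, with norm at most $M$.
\end{lemma}

\begin{proof}
Let $g=|f|w^{1/2}\in L^p(dm)$, where $1\le p\le\infty$. Then $fw$ is integrable, so \eqref{eq:P} defines an analytic function, and
\[
|P_wf(z)|\,w(z)^{1/2}\le\int_\D k(z,\zeta)g(\zeta)\,dm(\zeta).
\]
This settles the case $p=\infty$. If $p<\infty$, H\"older's inequality bounds the $p$-th power of the right-hand side by $M^{p-1}\int_\D k(z,\zeta)g(\zeta)^p\,dm(\zeta)$. Since $k$ is symmetric, the integral of this with respect to $z$ is at most $M^p\int_\D g^p\,dm$.
\end{proof}

To verify the hypothesis of the lemma we need two propositions, which are proved in Sections \ref{sec:means} and \ref{sec:mon}. Set
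\[
\ep_0=1,\qquad \ep_n=1-\frac{\mu_n^2}{\mu_{n-1}\mu_{n+1}},\quad n\ge1.
\]
By the Cauchy--Schwarz inequality the ratios $\mu_{n+1}/\mu_n$ are nondecreasing, so $0\le\ep_n\le1$.

\begin{proposition}\label{pr:means}
For every weight, every $0\le\rho<1$ and every $\delta>0$,
\[
M_1(\rho,K)\le\sum_{n=0}^\infty\left(\delta+\frac{\ep_n}{\delta}\right)\frac{\rho^n}{\mu_n}.
\]
\end{proposition}

From now on the weight is $v$. Consider the radial functions
\[
h_n(z)=|z|^nv(z)^{1/2},\qquad\text{so that}\qquad \mu_n=\int_\D h_n^2\,dm.
\]
It is convenient to replace the radius $r\in[0,1)$ by the variable $x=(1-r)^{-1/2}\ge1$. For $n\ge0$ define $x_n\ge1$ and the corresponding radius $r_n$ by
\begin{equation}\label{eq:xn}
n=\frac\alpha2\,(x_n^4-x_n^2),\qquad r_n=1-x_n^{-2}.
\end{equation}
Then $x_n\asymp(n+1)^{1/4}$, and $r_n$ is the point where $h_n$ is largest. Finally, put $u_n=u_n(r)=1+|x-x_n|$. Since $x\ge1$ and $x_n\ge1$, we have
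\begin{equation}\label{eq:ratio}
\frac{x}{x_n}\le u_n,\qquad \frac{x_n}{x}\le u_n.
\end{equation}

\begin{proposition}\label{pr:mon}
For all $n\ge0$ and $0\le r<1$,
\begin{enumerate}
\item[(i)] $h_n(r)\lesssim u_n(r)^{-6}\,h_n(r_n)$;
\item[(ii)] $h_n(r_n)\int_\D h_n\,dm\le4\mu_n$;
\item[(iii)] $\ep_n\lesssim x_n^{-6}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $z\in\D$, and let $r=|z|$ and $x=(1-r)^{-1/2}$. We apply Proposition~\ref{pr:means} with $\delta=x^{-3}$, then Proposition~\ref{pr:mon}, and then \eqref{eq:ratio}:
\begin{align*}
\int_\D k(z,\zeta)\,dm(\zeta)
&=v(r)^{1/2}\int_0^1M_1(rs,K)\,v(s)^{1/2}\,2s\,ds\\
&\le\sum_{n=0}^\infty\left(x^{-3}+x^3\ep_n\right)\frac{h_n(r)}{\mu_n}\int_\D h_n\,dm\\
&\lesssim\sum_{n=0}^\infty\left(x^{-3}+x^3x_n^{-6}\right)u_n^{-6}
\le2\sum_{n=0}^\infty x_n^{-3}u_n^{-3}.
\end{align*}
Let $j\ge1$ be an integer. By \eqref{eq:xn}, the number of indices $n$ with $j\le x_n<j+1$ is at most $1+\frac\alpha2\left((j+1)^4-j^4\right)\lesssim j^3$, and for each of them $1+|x-j|\le2u_n$. Therefore
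\[
\sum_{n=0}^\infty x_n^{-3}u_n^{-3}\lesssim\sum_{j=1}^\infty\frac1{(1+|x-j|)^3}\le2\sum_{l=1}^\infty\frac1{l^3}.
\]
This bound does not depend on $z$, so Lemma~\ref{le:schur} applies.
\end{proof}

\begin{remark}
Only the modulus of the kernel enters the argument, so the same norm estimates hold for the operator with kernel $|K(z\bar\zeta)|$. This is the form of the theorem from which the duals of the spaces $A^p_{v^{p/2}}$ are obtained in \cite{CP}.
\end{remark}

\subsection{Integral means of the reproducing kernel}\label{sec:means}

\begin{proof}[Proof of Proposition \ref{pr:means}]
Let $a_n=\rho^n/\mu_n$ for $n\ge0$ and $a_n=0$ for $n<0$, and put $d_n=2a_n-a_{n-1}-a_{n+1}$. For $n\ge1$,
\[
a_{n-1}+a_{n+1}\ge2\sqrt{a_{n-1}a_{n+1}}=2a_n\sqrt{1-\ep_n}\ge2a_n(1-\ep_n),
\]
so that $d_n\le2\ep_na_n$. The same bound holds for $n=0$ because $\ep_0=1$, and $d_n\le0$ for $n<0$. The series $\sum_{n\in\Z}d_n$ converges absolutely and its sum is zero. Hence
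\[
\sum_{n\in\Z}|d_n|=2\sum_{n\in\Z}\max(d_n,0)\le4\sum_{n=0}^\infty\ep_na_n.
\]
Now $\sum_{n\in\Z}d_ne^{int}=4\sin^2(t/2)\,K(\rho e^{it})$, and trivially $|K(\rho e^{it})|\le\sum_na_n$. Thus
\[
\left(\delta^2+\sin^2(t/2)\right)|K(\rho e^{it})|\le\sum_{n=0}^\infty(\delta^2+\ep_n)\,a_n.
\]
It remains to divide by the first factor and to integrate, using
\[
\frac1{2\pi}\int_0^{2\pi}\frac{dt}{\delta^2+\sin^2(t/2)}=\frac1{\delta\sqrt{1+\delta^2}}\le\frac1\delta.\qedhere
\]
\end{proof}

\subsection{Monomials and moments}\label{sec:mon}

\begin{proof}[Proof of Proposition \ref{pr:mon}]
We shall use the identities
\begin{equation}\label{eq:diff}
v(r)^{1/2}=e^{-\alpha x^2/2},\qquad r-r_n=\frac{x^2-x_n^2}{x^2x_n^2}.
\end{equation}

(i) We have $r^n\le r_n^n\exp\left(\frac\alpha2x_n^4(r-r_n)\right)$. For $n=0$ this is trivial, since $r_0=0$. For $n\ge1$ it is the $n$-th power of the inequality $t\le e^{t-1}$ at $t=r/r_n$, since $n/r_n=\frac\alpha2x_n^4$ by \eqref{eq:xn}. Together with \eqref{eq:diff} this gives
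\begin{align*}
\frac{h_n(r)}{h_n(r_n)}
&\le\exp\left(\frac\alpha2\,(x^2-x_n^2)\Big(\frac{x_n^2}{x^2}-1\Big)\right)
=\exp\left(-\frac\alpha2\,\frac{(x^2-x_n^2)^2}{x^2}\right)\\
&\le\exp\left(-\frac\alpha2\,(x-x_n)^2\right)\lesssim u_n^{-6}.
\end{align*}

(ii) The function $\log h_n(r)=n\log r-\frac{\alpha}{2(1-r)}$ is concave, so $h_n(t)^2\ge h_n(r_n)h_n(r)$ at the midpoint $t=(r+r_n)/2$. With this substitution $2t\ge r$ and $dt=dr/2$, and therefore
\[
\mu_n=\int_0^1h_n(t)^2\,2t\,dt\ge\frac{h_n(r_n)}2\int_0^1h_n(r)\,r\,dr=\frac{h_n(r_n)}4\int_\D h_n\,dm.
\]

(iii) By \eqref{eq:diff} and \eqref{eq:ratio},
\[
|r-r_n|=\frac{|x-x_n|}{x_n^3}\left(\frac{x_n}{x}+\frac{x_n^2}{x^2}\right)\le\frac{2u_n^3}{x_n^3},
\]
so (i) yields $(r^2-r_n^2)^2h_n(r)\lesssim x_n^{-6}h_n(r_n)$. Completing a square in $r_n^2$, and using this estimate and (ii), we get
\begin{align*}
\ep_{n+1}\mu_{n+2}=\mu_{n+2}-\frac{\mu_{n+1}^2}{\mu_n}
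&\le\mu_{n+2}-2r_n^2\mu_{n+1}+r_n^4\mu_n\\
&=\int_\D(|z|^2-r_n^2)^2\,h_n(z)^2\,dm(z)\\
&\lesssim x_n^{-6}h_n(r_n)\int_\D h_n\,dm\le4x_n^{-6}\mu_n.
\end{align*}
As the ratios $\mu_{n+1}/\mu_n$ are nondecreasing, $\mu_n/\mu_{n+2}\le\mu_0/\mu_2$. Hence $\ep_{n+1}\lesssim x_n^{-6}\asymp x_{n+1}^{-6}$ for all $n\ge0$. Since $\ep_0=x_0=1$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} H.~Arroussi and J.~Pau, \emph{Reproducing kernel estimates, bounded projections and duality on large weighted Bergman spaces}, J. Geom. Anal. \textbf{25} (2015), 2284--2312.

\bibitem{AH} S.~Asserda and A.~Hichame, \emph{Pointwise estimate for the Bergman kernel of the weighted Bergman spaces with exponential type weights}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 13--16.

\bibitem{BLT} J.~Bonet, W.~Lusky and J.~Taskinen, \emph{On the boundedness of Toeplitz operators with radial symbols over weighted sup-norm spaces of holomorphic functions}, arXiv:2004.09253.

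\bibitem{CP} O.~Constantin and J.~A.~Pel\'aez, \emph{Boundedness of the Bergman projection on $L^p$-spaces with exponential weights}, Bull. Sci. Math. \textbf{139} (2015), 245--268; arXiv:1309.6071.

\bibitem{D} M.~Dostani\'c, \emph{Unboundedness of the Bergman projections on $L^p$ spaces with exponential weights}, Proc. Edinb. Math. Soc. \textbf{47} (2004), 111--117.

\bibitem{HLS} Z.~Hu, X.~Lv and A.~P.~Schuster, \emph{Bergman spaces with exponential weights}, J. Funct. Anal. \textbf{276} (2019), 1402--1429.

\bibitem{HWZ} Z.~Hu, X.~Wang and Z.~Zeng, \emph{Bergman kernel estimates and boundary densities for nonradial exponential Bergman spaces on the unit ball}, arXiv:2612.05630.

\bibitem{Kr} T.~L.~Kriete, \emph{Laplace transform asymptotics, Bergman kernels and composition operators}, Oper. Theory Adv. Appl. \textbf{143} (2003), 225--272.

\bibitem{LW} Y.~Li and Z.~Wang, \emph{Strong and weak-type estimates for radial weighted Bergman projections}, arXiv:2607.10742.

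\bibitem{Zey} Y.~E.~Zeytuncu, \emph{$L^p$ regularity of weighted Bergman projections}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2959--2976.

\bibitem{Zhu} K.~Zhu, \emph{Operator Theory in Function Spaces}, 2nd ed., Math. Surveys Monogr. 138, Amer. Math. Soc., Providence, RI, 2007.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
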